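\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\pf}{\pitchfork}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\Witt}{Witt}

\begin{document}
\title{The exact range of non-additivity\\ for perverse signatures}
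\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a stratified pseudomanifold is cut along a hypersurface $Z$, its perverse signature need not be the sum of the perverse signatures of the pieces. Friedman and Hunsicker identified the defect as a Maslov index and gave a condition on $Z$ under which it vanishes. This paper determines all of the defects that occur along a given $Z$. They are exactly the integers from $-g$ to $g$, where $g$ is the dimension of the kernel of a natural map between two intersection homology groups of $Z$. In the rational Witt group, they are exactly the classes of forms of rank at most $g$. In particular, the Friedman--Hunsicker condition for Novikov additivity is necessary as well as sufficient. The main step is to show that every Lagrangian in the symplectic space attached to $Z$ comes from a pseudomanifold bounded by $Z$. There is no restriction on the depth or on the links, and for Goresky--MacPherson perversities the bounding pseudomanifolds can be taken to be classical.
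\end{abstract}
\tableofcontents

\section{Introduction}

Novikov additivity says that the signature of a closed oriented $4n$-manifold is additive under cutting along a closed hypersurface. Wall \cite{Wa} showed that, for manifolds with boundary, additivity fails by a Maslov triple index. Both phenomena have counterparts for singular spaces. Siegel \cite{Si} proved additivity for the signature of Witt spaces. Hunsicker \cite{Hun} introduced perverse signatures, which are defined on all oriented pseudomanifolds, and Friedman and Hunsicker \cite{FH} proved that these satisfy a formula of Wall's type even when the hypersurface is closed. That formula computes the defect of one given decomposition. Here we determine the set of all defects along a given hypersurface.

Let $Z$ be a closed oriented PL stratified pseudomanifold of dimension $4n-1$, with perversities $\bar p\leq\bar q$ such that $\bar p+\bar q=\bar t$. Homology has rational coefficients. A \emph{filling} of $Z$ is a compact oriented PL $\bd$-stratified pseudomanifold $Y$ with $\bd Y=Z$, together with extensions of $\bar p,\bar q$ that satisfy the same two conditions. The intersection form on $I^{\bar p}H_{2n}(Y)$, taken modulo its radical, has a class $w(Y)$ in the Witt group $\Witt(\Q)$. The signature of $w(Y)$ is the perverse signature of $Y$. The same definitions apply to closed $4n$-pseudomanifolds. For fillings $Y_1$ of $Z$ and $Y_2$ of $-Z$, put
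$$\dft(Y_1,Y_2)=w(Y_1\cup_ZY_2)-w(Y_1)-w(Y_2).$$
The group $V=I^{\bar q/\bar p}H_{2n}(Z)$, the homology of $I^{\bar q}C_*(Z)/I^{\bar p}C_*(Z)$, is a symplectic vector space. It contains the Lagrangians
$$A(Y)=\ker\big(V\to I^{\bar q/\bar p}H_{2n}(Y)\big),\qquad B=\ker\big(V\to I^{\bar p}H_{2n-1}(Z)\big).$$
The main theorem of \cite{FH} states that the signature of $\dft(Y_1,Y_2)$ is the Maslov index of $A(Y_1)$, $B$, $A(Y_2)$. Set
$$g=\dim\ker\big(I^{\bar p}H_{2n-1}(Z)\to I^{\bar q}H_{2n-1}(Z)\big).$$
We call $Z$ \emph{classical} if it has no codimension one strata and $\bar p,\bar q$ are Goresky--MacPherson perversities. A filling of such a $Z$ is \emph{classical} if it has no codimension one strata and carries the same functions of the codimension as its perversities.

\begin{theorem}\label{T: main}
As $Y_1$ and $Y_2$ range over the fillings of $Z$ and $-Z$, the values of $\dft(Y_1,Y_2)$ are exactly the Witt classes of the nonsingular symmetric rational forms of rank at most $g$. In particular, the defect of the perverse signature takes exactly the values
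$$-g,\ -g+1,\ \ldots,\ g-1,\ g.$$
If $Y_1$ is fixed and only $Y_2$ varies, the same holds with $g$ replaced by $g-\dim(A(Y_1)\cap B)$. If $Z$ is classical, all of these values are attained with the varying fillings classical.
\end{theorem}

\begin{corollary}\label{C: novikov}
Perverse signatures satisfy Novikov additivity for all decompositions along $Z$ if and only if $I^{\bar p}H_{2n-1}(Z)\to I^{\bar q}H_{2n-1}(Z)$ is injective. They satisfy it for all decompositions with a given first piece $Y_1$ if and only if $A(Y_1)=B$.
\end{corollary}

The bound in Theorem \ref{T: main} and the sufficiency in Corollary \ref{C: novikov} follow from the work of Friedman and Hunsicker; see \cite[Theorem 4.1 and Corollary 6.1]{FH}. What is new is that every value allowed by the bound occurs, for every $Z$. This is a consequence of the following realization theorem.

\begin{theorem}\label{T: real}
Every Lagrangian subspace of $V$ is $A(Y)$ for some filling $Y$ of $Z$. If $Z$ is classical, $Y$ can be chosen to be classical.
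\end{theorem}

As in \cite{FH}, we work in the PL category. The fillings that we construct have singular strata besides those that meet $Z$.

\paragraph{Motivation and earlier work.}
The subspace $B$ depends only on $Z$, but $A(Y)$ depends on how the singularities of $Z$ are continued into $Y$. Attaching handles in the regular part of $Y$ does not change it. The cone on $Z$ gives $A(Y)=B$, and hence no defect. Friedman and Hunsicker \cite[Section 6]{FH} exhibit particular decompositions with nonzero defect, but we know of no earlier general realization result. The closest precedent is Siegel's singular surgery \cite{Si}, which kills an isotropic middle-dimensional class in a Witt space. That construction uses the middle perversity at the new cone points, whereas in the classical case of Theorem \ref{T: real} the perversity is prescribed and may be much smaller.

We instead follow the strategy of Thom \cite{Th} and turn the problem into a homology computation for a classifying object. Our classifying object is a relative of the perverse Eilenberg--MacLane spaces of Chataur and Tanr\'e \cite{CT}, who conjecture a description of the rational intersection cohomology of their spaces. We use a different model and do not rely on their results or conjectures. We need only one homology group, and we bound it using cross-effects in the sense of Eilenberg and Mac Lane \cite{EM}.

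\paragraph{Outline.}
Section \ref{S: background} reviews the non-additivity formula. In Section \ref{S: complex} we associate to a linear map $V\to U$ a homology class whose vanishing produces a filling. In Section \ref{S: homology} we show that this class lies in a rational vector space of dimension at most $\dim\Lambda^2U$. Section \ref{S: proofs} contains the proofs of the theorems, and Section \ref{S: examples} gives examples.

\section{Background on perverse signatures and (non-)additivity}\label{S: background}

\subsection{Conventions}

We use the definitions of \cite[Section 3.1]{FH}. Codimension one strata are allowed, and ``closed'' means compact with empty stratified boundary. A perversity is an integer-valued function on the singular strata, and $\bar t(S)=\codim S-2$. Chains are taken modulo simplices contained in the singular set. Since $\bar p+\bar q=\bar t$, a simplex $\tau$ is $\bar p$-allowable when
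\begin{equation}\label{E: allow}
\dim(\tau\cap S)\leq\dim\tau-\bar q(S)-2
\end{equation}
for every singular stratum $S$ that it meets, and likewise with $\bar p$ and $\bar q$ exchanged. An intersection chain is a chain that is made up of allowable simplices, as is its boundary. In the classical case, $\bar p$ and $\bar q$ are nondecreasing functions of the codimension and vanish in codimension two. Also $\bar p(3)=0$ and $\bar q(3)=1$, because $\bar p\leq\bar q$.

For $Y$ compact and oriented of dimension $m$, the intersection pairing of $I^{\bar p}H_i(Y)$ with $I^{\bar q}H_{m-i}(Y,\bd Y)$ is nonsingular \cite{GM,Fr1}. Friedman and Hunsicker \cite[Section 3.3]{FH} deduce by the five lemma that there is a nonsingular pairing
$$\Phi_Y\colon I^{\bar q/\bar p}H_i(Y)\otimes I^{\bar q/\bar p}H_{m+1-i}(Y,\bd Y)\to\Q,\qquad \Phi_Y(x,y)=x\pf\bd y\pm\bd x\pf y.$$
The sign is the one in the Leibniz rule for $\bd(x\pf y)$. (They state nonsingularity for $m=4n-1$; the proof does not use this.) These groups appear earlier, in sheaf-theoretic form, in \cite{CS}. On $V$ we obtain the skew-symmetric form $\Phi(x,y)=x\pf\bd y-\bd x\pf y$.

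\begin{lemma}\label{L: lagr}
The subspaces $B$ and $A(Y)$ are Lagrangian, and $\dim V=2g$.
\end{lemma}
\begin{proof}
By exactness, $B$ consists of the classes of $\bar q$-cycles $z$. For these, $\Phi(z,v)=z\pf\bd v$, so $B^\perp=B$ by duality. Exactness also gives $\dim V/B=g$.

Let $y\in I^{\bar q/\bar p}H_{2n+1}(Y,Z)$ have image $b\in V$ under the connecting map. After attaching a collar, we may represent $y$ by a chain equal to $[0,1]\times b$ near $Z$. Push $v\in V$ into this collar. The two terms of $\Phi_Y(v,y)$ then count the same points as the two terms of $\Phi(v,b)$, with relative sign fixed by the Leibniz rule. Thus $\Phi_Y(v,y)=\pm\Phi(v,b)$. The classes $b$ that arise make up $A(Y)$, so the nonsingularity of $\Phi_Y$ gives $A(Y)^\perp=A(Y)$.
\end{proof}

\subsection{The non-additivity formula in the Witt group}

For Lagrangians $A,C\subset V$, Wall's form on $\{(a,c)\in A\times C: a+c\in B\}$ is
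$$\Psi\big((a,c),(a',c')\big)=\Phi(a+c,a').$$
It is symmetric, since $A$, $B$, $C$ are isotropic. It depends only on the class of $a+c$ in $B/(A\cap B)$, so
\begin{equation}\label{E: rank}
\operatorname{rank}\Psi\leq g-\dim(A\cap B).
\end{equation}
The next statement is implicit in the proof of \cite[Theorem 4.1]{FH}. We include a short version of that argument, which goes back to Wall. The Witt class of a degenerate form means that of its quotient by the radical.

\begin{proposition}\label{P: wall}
With $A=A(Y_1)$ and $C=A(Y_2)$, the defect $\dft(Y_1,Y_2)$ is the Witt class of $\Psi$.
\end{proposition}
\begin{proof}
Let $X=Y_1\cup_ZY_2$, and let $N\subset I^{\bar p}H_{2n}(X)$ be the sum of the images of the groups $I^{\bar p}H_{2n}(Y_i)$. The Witt class of a form is the sum of the classes of its restrictions to any subspace and to the orthogonal of that subspace. The class of $N$ is $w(Y_1)+w(Y_2)$, so the defect is the class of $N^\perp$. By duality, $N^\perp$ consists of the elements that vanish in both groups $I^{\bar q}H_{2n}(Y_i,Z)$.

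Consider chains $x_i\in I^{\bar p}C_{2n}(Y_i)$ and $y_i\in I^{\bar q}C_{2n+1}(Y_i)$ such that $x=x_1+x_2$ is a cycle and both $a=x_1-\bd y_1$ and $c=x_2-\bd y_2$ lie in $Z$. Cutting cycles along $Z$ shows that every element of $N^\perp$ arises as such an $[x]$. The pair $([a],[c])$ is in the domain of $\Psi$. Every element of that domain arises: a class in $B$ is represented by a $\bar q$-cycle, and a $\bar p$-chain in $Z$ can be absorbed into $x_1$ and $a$.

Take two such collections of chains. The cycle $x$ is $\bar q$-homologous to $a+c\subset Z$, and $x'$ may be taken to cross $Z$ transversely in $\bd x_1'=\bd a'$. With the orientation conventions of \cite{FH},
$$x\pf_Xx'=(a+c)\pf_Z\bd a'=\Phi(a+c,a').$$
So the form on $N^\perp$ and the form $\Psi$ pull back, under surjections, to the same form.
\end{proof}

\section{A chain complex that produces fillings}\label{S: complex}

Put $r=2n-1$, so that $\dim Z=2r+1$ and $V=I^{\bar q/\bar p}H_{r+1}(Z)$. In this section and the next, $U$ is a finite-dimensional rational vector space.

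\subsection{Labelled simplices}

Fix finitely many closed $(2r+1)$-pseudomanifolds with perversities. In this section $Z$ may be any disjoint union of copies of these, with either orientation. The classical case is the one in which they are all classical for the same $\bar p$.

We form a finite totally ordered set of \emph{labels}. The least label is $0$, and every other label $\ell$ carries a triple of integers $(c_\ell,p_\ell,q_\ell)$. There is one label for each triple $(\codim S,\bar p(S),\bar q(S))$ that occurs for a singular stratum, and these are ordered so that the codimension is nondecreasing. Between these labels and $0$ we insert auxiliary labels, as follows.
\begin{description}
\item[Case I:] $\bar p\geq0$ on all strata. (This includes the classical case.) Insert a label $\beta$ with triple $(3,0,1)$.
\item[Case II:] $\bar p<0$ on some stratum. Insert labels $\alpha<\beta$ with triples $(1,-1,0)$ and $(3,0,1)$.
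\end{description}
For all $\ell\neq0$ we have
$$p_\ell+q_\ell=c_\ell-2,\qquad p_\ell\leq q_\ell,\qquad q_\ell\geq0,\qquad p_\ell\leq r.$$
We write $\ell^-$ for the predecessor of $\ell$, and we set $p_0=q_0=0$.

A \emph{labelled simplex} $\sigma=[v_0,\ldots,v_k]$ is an ordered simplex whose vertices have nonincreasing labels. It is \emph{proper} if its last label is $0$. Let $\nu_\ell(\sigma)$ be the number of vertices with label less than $\ell$. A proper simplex is called
\begin{itemize}
\item \emph{$p$-allowable} if $\nu_\ell(\sigma)\geq q_\ell+2$,
\item \emph{$q$-allowable} if $\nu_\ell(\sigma)\geq p_\ell+2$,
\item \emph{thick} if $\nu_\ell(\sigma)\geq c_\ell$,
\end{itemize}
in each case for all nonzero labels $\ell$ that occur in $\sigma$. Every $p$-allowable simplex is $q$-allowable.

A \emph{presheaf} is a contravariant functor on the category of proper labelled simplices and maps of vertices that preserve order (weakly) and labels. A presheaf $M$ of abelian groups has a chain complex, equal to $\bigoplus_{\dim\sigma=k}M(\sigma)$ in degree $k$, with one summand for each isomorphism class. The differential is the alternating sum of the maps to proper faces. Let $T(M)$ be the subcomplex of chains $x$ such that $x$ and $\bd x$ are supported on thick simplices. Let $T_\ell(M)\subset T(M)$ be the part that involves only labels $\leq\ell$.

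\subsection{Cochains}

For a $\Delta$-complex $K$ with compatibly labelled simplices, let $C_*(K)$ be its rational chain complex modulo the simplices that are not proper. A \emph{pair} $\bW=(W,W')$ is a finite-dimensional rational chain complex $W$ with a subcomplex $W'$. Let $F_\bW(K)$ be the space of degree zero linear maps $f\colon C_*(K)\to W$ such that $\delta f=\bd f-f\bd$ satisfies
$$\delta f(\tau)=0\ \text{ for $p$-allowable }\tau,\qquad \delta f(\tau)\in W'\ \text{ for $q$-allowable }\tau.$$
A map of labelled simplices takes each allowable face to an allowable face or to a degenerate one. So $F_\bW$ is a presheaf.

Write $P[i]$ for a vector space $P$ placed in degree $i$. Let $\bW_0$ be the pair in which $W$ is the identity map $U\to U$ from degree $r+1$ to degree $r$, and $W'=U[r]$. Put $F_0=F_{\bW_0}$. An element of $F_0(K)$ consists of $U$-valued cochains $\omega$ and $\eta$, of degrees $r+1$ and $r$, such that $\omega-\eta\bd$ vanishes on $p$-allowable simplices and $\omega\bd$ vanishes on $q$-allowable simplices. With $\Z[F_0]$ the free abelian group on the underlying presheaf of sets, define
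$$\mc H=H_{2r+1}\big(T(\Z[F_0])\big).$$

Now let $\lambda\colon V\to U$ be linear. Choose a triangulation of $Z$, compatible with the stratification, that carries representatives of a basis of $V$. Let $K$ be its barycentric subdivision, with vertices in the usual order. Give each vertex the label of the stratum that contains it, using $0$ for regular strata. If a simplex $\tau$ of $K$ meets a singular stratum $S$ with label $\ell$, then $\dim(\tau\cap S)=\dim\tau-\nu_\ell(\tau)$. Hence the two notions of allowability agree on $K$, and the top-dimensional simplices are thick.

Let $\mc A^p_k,\mc A^q_k\subset C_k(K)$ be the spans of the allowable simplices. The space $\mc Z=\{z\in\mc A^q_{r+1}:\bd z\in\mc A^p_r\}$ maps onto $V$. Suppose that $z\in\mc Z$ equals $u+\bd y$, with $u\in\mc A^p_{r+1}$ and $y\in\mc A^q_{r+2}$. Then $\bd u=\bd z$ and $\bd y=z-u$ show that $u$ and $y$ are intersection chains, so $[z]=0$ in $V$. Therefore there is a cochain $\omega$ that vanishes on $\mc A^p_{r+1}+\bd\mc A^q_{r+2}$ and satisfies $\omega(z)=\lambda[z]$ on $\mc Z$. Put $f=(\omega,0)\in F_0(K)$.

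The sum of the generators $(\sigma,f|_\sigma)$ over the top-dimensional simplices of $K$, with the signs given by the orientation, is a cycle in $T(\Z[F_0])$. We denote its class by $[Z,\lambda]\in\mc H$. We will not need to know that this class is independent of the choices. We simply make the same choices on all copies of a given $(Z,\lambda)$, so that disjoint union and reversal of orientation correspond to addition and negation.

\subsection{From null-homologies to fillings}

\begin{proposition}\label{P: glue}
If $[Z,\lambda]=0$, then $Z$ has a filling $Y$ with $A(Y)\subset\ker\lambda$. In the classical case $Y$ can be chosen to be classical.
\end{proposition}
\begin{proof}
\emph{The space.} Write the cycle above as the boundary of $\sum\pm(\sigma_i,f_i)$, where the $\sigma_i$ are thick $(2r+2)$-simplices and repetitions are allowed. Triangulate $K\times[0,1]$ by the standard prisms, with labels and cochains pulled back from $K$. The top-dimensional simplices of this triangulation are thick. The proper facets of the $\sigma_i$ and the top-dimensional simplices of $K\times1$ cancel in pairs, together with their labels and cochains. Glue each pair by the order-preserving identification.

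The result is a finite labelled $\Delta$-complex $Y$, hence a compact polyhedron. It contains $Z\times[0,1)$ as an open subset, and it carries an element $(\omega_Y,\eta_Y)\in F_0(Y)$ that extends $f$ on $K=K\times0$. Give each point of $Y$ the last label of the open simplex that contains it. By thickness, the points with label $\ell\neq0$ have codimension at least $c_\ell$.

\emph{The stratification.} Let $Y_0$ be the subcomplex $Y-(Z\times[0,1))$. As singular strata take the sets $S\times[0,1)$, for $S$ a singular stratum of $Z$, and the open simplices of $Y_0$ that have codimension at least two in $Y$ or are not proper. Each remaining codimension one simplex of $Y_0$ has exactly two sides, which induce opposite orientations. So the complement of the singular strata is a dense oriented manifold. The filtration is locally the product of a Euclidean space and a cone: in $Z\times[0,1)$ this comes from $Z$, and along an open simplex it holds for any filtration by subcomplexes. Thus $Y$ is a PL $\bd$-stratified pseudomanifold with boundary $Z$.\footnote{The links are again stratified pseudomanifolds, by a standard argument (compare \cite{Ak,Fr2}). If $L$ is a link, then some $\R^k\times L$ is open in $Y$, and so is locally conical. To deduce that $L$ is locally conical, and then continue by induction, one cancels suspensions from polyhedral links. Cancellation holds for compact filtered polyhedra by the usual proof. Suppose $SL_1\cong SL_2$, and let $a_i$ be maximal such that $L_i$ is an $a_i$-fold suspension. The polyhedral link of any point of $SL_2$ is $L_2$ or an $(a_2+1)$-fold suspension. A pole of $SL_1$ has link $L_1$, so $L_1\cong L_2$ or $a_1>a_2$. By symmetry, $L_1\cong L_2$.} In Case I it has no codimension one strata.

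\emph{The perversity.} The label is constant on each singular stratum $S$ of $Y$; call it $\ell$. In the classical case, define $\bar p(S)$ by the given function of the codimension. Otherwise set $\bar p(S)=p_\ell$. Let $\bar q=\bar t-\bar p$. These extend the perversities on $Z$, and $\bar p\leq\bar q$. We have $\codim S\geq c_\ell$ if $\ell\neq0$, and $\codim S\geq2$ if $\ell=0$. So under either definition
\begin{equation}\label{E: dominate}
\bar p(S)\geq p_\ell,\qquad\bar q(S)\geq q_\ell.
\end{equation}

\emph{The kernel.} Let $z\in\mc Z$ represent an element of $A(Y)$. In some simplicial subdivision $Y'$ of $Y$, the subdivided chain $z'$ equals $u+\bd y$, where $u$ is a $\bar p$-intersection chain and $y$ is a $\bar q$-intersection chain. Label the vertices of $Y'$ as points of $Y$.

Suppose that $\ell\neq0$ occurs in a simplex $\tau$ of $Y'$. The face spanned by the vertices with label $\geq\ell$ has its interior in a singular stratum $S$ with label $\ell$. Hence $\dim(\tau\cap S)\geq\dim\tau-\nu_\ell(\tau)$. By \eqref{E: allow} and \eqref{E: dominate}, the simplices of $u$ are $p$-allowable and those of $y$ are $q$-allowable. The same inequalities show that no facet of a simplex of $y$ has its interior in a singular stratum with label $0$. So $z'=u+\bd y$ also holds in $C_*(Y')$.

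Send each vertex of $Y'$ to the last vertex of its carrier in $Y$, working within the standard simplex over each simplex of $Y$. This defines a chain map $\pi\colon C_*(Y')\to C_*(Y)$ that is left inverse to subdivision. It preserves labels, so it sends an allowable simplex to zero or, up to sign, to an allowable simplex. Thus $z=\pi u+\bd\pi y$ is annihilated by $\omega_Y-\eta_Y\bd$. On $K$ this cochain is $\omega$, so $\lambda[z]=0$.
\end{proof}

\section{The homology of the complex}\label{S: homology}

The aim of this section is the following bound.

\begin{theorem}\label{T: bound}
The group $\mc H$ is a rational vector space of dimension at most $\dim\Lambda^2U$.
\end{theorem}

We first show that $\mc H$ depends at most quadratically on the cochain. We then show that the labels above $\beta$ contribute nothing to the linear and quadratic terms, and we compute what remains.

We use the Dold--Kan correspondence and the Eilenberg--Zilber theorem for multisimplicial objects \cite{DP}. We also use that the rational homology of a simplicial rational vector space $X$ is naturally $\Q[\pi_0X]\otimes\Sym(\pi_{>0}X)$, where $\Sym$ is the graded symmetric algebra. If $Z^k(\sigma)$ denotes the space of rational $k$-cocycles on a simplex $\sigma$, then $\sigma\mapsto P\otimes Z^k(\sigma)$ is the standard model of $K(P,k)$. For a presheaf $G$ of vector spaces, $\wt\Z[G]\subset\Z[G]$ and $\wt\Q[G]\subset\Q[G]$ are the augmentation ideals.

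\subsection{Removing one label}

Let $\sigma$ range over the nonempty simplices all of whose vertices have label $\ell$. Then $\sigma\mapsto M(\sigma*-)$ is a simplicial object in presheaves on the labels below $\ell$. It has an augmentation to $M$, given by deleting $\sigma$. The simplex $\sigma*\rho$ is thick if and only if $\rho$ is thick and $\dim\rho\geq c_\ell-1$. Applying this to a chain and to its boundary gives
\begin{equation}\label{E: rec}
T_\ell(M)=\Cone\Big(\Tot_\sigma\ \tr_{\geq c_\ell-1}T_{\ell^-}\big(M(\sigma*-)\big)\longrightarrow T_{\ell^-}(M)\Big).
\end{equation}
Here $\tr_{\geq k}$ is the subcomplex consisting of the $k$-cycles and all chains of higher degree, and $\Tot_\sigma$ is the total complex of a simplicial chain complex. For the constant presheaf $\Z$, induction on $\ell$ shows that $T_\ell(\Z)$ has the homology of a point in Case I, and is acyclic for $\ell\geq\alpha$ in Case II. Hence
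\begin{equation}\label{E: reduced}
\mc H=H_{2r+1}\big(T(\wt\Z[F_0])\big).
\end{equation}

A \emph{homotopy} of maps $G\to G_1$ of presheaves of vector spaces is a family of linear maps $h_e\colon G(\sigma)\to G_1(\sigma)$, indexed by order-preserving maps $e\colon\sigma\to\{0,1\}$ and natural in $(\sigma,e)$. Its two ends are given by $e=0$ and $e=1$. Repeating a vertex preserves thickness. So the usual prism operator shows that homotopic maps induce chain homotopic maps on $T_\ell(\Z[G])$ and on $T_\ell(\wt\Z[G])$. The same holds with rational coefficients and for tensor products of such presheaves.

\begin{lemma}\label{L: homotopy}
A chain homotopy equivalence of pairs $\bW\to\bW_1$ induces a homotopy equivalence $F_\bW\to F_{\bW_1}$.
\end{lemma}
\begin{proof}
Let $\phi_0,\phi_1$ be maps of pairs with $\phi_1-\phi_0=\bd\kappa+\kappa\bd$, where $\kappa$ also preserves the subcomplexes. For $\tau=[v_0,\ldots,v_k]$ let $\tau'=[v_1,\ldots,v_k]$, and set
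$$h_e(f)(\tau)=\phi_{e(v_0)}f(\tau)+\big(e(v_1)-e(v_0)\big)\kappa f(\tau'),$$
omitting the last term if $k=0$. This is the Alexander--Whitney formula, and it gives
$$\delta h_e(f)(\tau)=\phi_{e(v_0)}\delta f(\tau)-\big(e(v_1)-e(v_0)\big)\kappa\,\delta f(\tau').$$
Since $v_0$ has the largest label in $\tau$, the face $\tau'$ is allowable whenever $\tau$ is. So $h$ is a homotopy between the maps induced by $\phi_0$ and $\phi_1$.
\end{proof}

A \emph{split pair of type $(i,j)$} is a pair $(P[i]\oplus P'[j],P[i])$ with zero differential, where $i\geq0$ and $j\leq i$. In Case I we also require $j\geq0$. For $\bW_0$ we put $P=P'=U$ and $(i,j)=(r,r+1)$. Then in both situations $W'=P[i]$ and $W/W'=P'[j]$.

\begin{lemma}\label{L: link}
Let $\bW$ be split or equal to $\bW_0$, and let $\sigma$ have label $\ell$. Put $i'=\min(i,q_\ell)$ and $j'=\min(j,p_\ell)$. There are a pair $\bW^\sigma$ and a homotopy equivalence $F_\bW(\sigma*-)\to F_{\bW^\sigma}$, both natural in $\sigma$. The homology of the subcomplex and of the quotient of $\bW^\sigma$ is, naturally in $\sigma$,
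$$\big(P\otimes Z^{i-i'}(\sigma)\big)[i']\qquad\text{and}\qquad\big(P'\otimes Z^{j-j'}(\sigma)\big)[j'],$$
respectively. For each fixed $\sigma$, the pair $\bW^\sigma$ is homotopy equivalent to the split pair of type $(i',j')$ on these two spaces.
\end{lemma}
\begin{proof}
Let $\wt C(\sigma)$ be the augmented chain complex of $\sigma$, graded by the number of vertices, so that $C_*(\sigma*\rho)=\wt C(\sigma)\otimes C_*(\rho)$. Put $\wt W=\Hom(\wt C(\sigma),W)$ and $\wt W'=\Hom(\wt C(\sigma),W')$. A subscript $+$ will denote the subcomplex of maps that vanish on the empty face. Define a subcomplex $E\subset\wt W_+$ by
$$E_k=\begin{cases}(\wt W_+)_k,&k<p_\ell,\\ (\wt W'_+)_k,&p_\ell\leq k<q_\ell,\\ 0,&k\geq q_\ell.\end{cases}$$
A map $f\colon C_*(\sigma*\rho)\to W$ is the same as a map $C_*(\rho)\to\wt W$. For a nonempty face $\sigma'$ of $\sigma$, the simplex $\sigma'*\tau$ is $p$-allowable exactly when $\tau$ is $p$-allowable and $\dim\tau>q_\ell$. The same holds with $p$ and $q$ exchanged. So the conditions on $f$ become
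$$\delta f(\tau)\in E\ \text{ for $p$-allowable }\tau,\qquad\delta f(\tau)\in\wt W'+E\ \text{ for $q$-allowable }\tau.$$
Set $\bW^\sigma=(\wt W/E,(\wt W'+E)/E)$. A graded linear section of $\wt W\to\wt W/E$ identifies $F_\bW(\sigma*-)$ with the product of $F_{\bW^\sigma}$ and the presheaf of all degree zero linear maps $C_*(-)\to E$. The latter is contractible, by $h_e(f)(\tau)=e(v_0)f(\tau)$. So the projection to $F_{\bW^\sigma}$ is a homotopy equivalence.

The subcomplex of $\bW^\sigma$ is $\wt W'$ modulo the part of $\wt W'_+$ in degrees below $q_\ell$. This is $P$ tensored with the initial segment $\wt C^0(\sigma)\to\cdots\to\wt C^{i-i'}(\sigma)$ of the exact augmented cochain complex, placed in degrees $i$ down to $i'$. Its homology is as stated. The quotient is computed in the same way, with $P'$, $j$, $p_\ell$ in place of $P$, $i$, $q_\ell$.

Finally, $j'\leq i'$; for $\bW_0$ this uses $p_\ell\leq r$. So the connecting map in the homology sequence of $\bW^\sigma$ vanishes. Choosing cycles that represent the two homology groups gives a map from the split pair that is a quasi-isomorphism on the subcomplex and on the quotient. Over a field, such a map is a homotopy equivalence of pairs.
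\end{proof}

On simplices with only the label $0$, the presheaf $F_\bW$ is the simplicial vector space of chain maps $C_*(\Delta^\bullet)\to W$. Its homotopy groups are $H_k(W)$ for $k\geq0$. In particular, $F_0$ is contractible on these simplices.

\subsection{The cubic terms}

\begin{lemma}\label{L: cubic}
The complex $T(\wt\Z[F_0]^{\otimes3})$ has no homology in degrees $\leq3r$.
\end{lemma}
\begin{proof}
Let $\bW_1,\bW_2,\bW_3$ be split pairs that vanish in degrees below $s_1,s_2,s_3$, respectively. We claim that $T_\ell\big(\bigotimes_u\wt\Z[F_{\bW_u}]\big)$ has no homology in degrees below $s=s_1+s_2+s_3$. For $\ell=0$ this follows from the Hurewicz and K\"unneth theorems.

For the inductive step, the Eilenberg--Zilber theorem lets us replace the source of the map in \eqref{E: rec} by the total complex of the trisimplicial chain complex
$$(\sigma_1,\sigma_2,\sigma_3)\longmapsto\tr_{\geq c_\ell-1}T_{\ell^-}\Big(\bigotimes_u\wt\Z[F_{\bW_u}(\sigma_u*-)]\Big).$$
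Since $Z^k(\sigma)=0$ for $k>\dim\sigma$, Lemmas \ref{L: homotopy} and \ref{L: link} replace $F_{\bW_u}(\sigma_u*-)$ by the presheaf of a split pair that vanishes in degrees below $s_u-\dim\sigma_u$. By induction, the displayed complex has no homology in degrees below $s-\sum\dim\sigma_u$. So its total complex has none below $s$, and $T_\ell/T_{\ell^-}$ has none in degrees $\leq s$. This proves the claim.

The same step applies to three copies of $\bW_0$, with $s_u=r$. It shows that no quotient $T_\ell/T_{\ell^-}$ has homology in degrees $\leq3r$. For $\bW_0$ the complex $T_0$ is acyclic, and the lemma follows.
\end{proof}

Let $\psi$ denote the operator on $\Z[G]$ induced by multiplication by $2$ on $G$.

\begin{corollary}\label{C: quadratic}
The group $\mc H$ is a rational vector space, and $(\psi-2)(\psi-4)=0$ on $\mc H$.
\end{corollary}
\begin{proof}
Let $J$ be the augmentation ideal of the integral group ring of the additive group $\Q$. Write $\langle a\rangle=[a]-[0]\in J$. These elements span $J$, and we let $\langle a\rangle$ act on $\wt\Z[F_0]$ through multiplication by $a$ on $F_0$. The group $J^3$ is spanned by the products $\langle a\rangle\langle b\rangle\langle c\rangle$. Such a product acts as the composite
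$$\wt\Z[F_0]\longrightarrow\wt\Z[F_0]^{\otimes3}\longrightarrow\wt\Z[F_0],$$
where the first map is $\langle f\rangle\mapsto\langle af\rangle\otimes\langle bf\rangle\otimes\langle cf\rangle$ and the second is multiplication in the group ring of $F_0$. Since $2r+1\leq3r$, Lemma \ref{L: cubic} and \eqref{E: reduced} show that $J^3$ acts as zero on $\mc H$.

Now $J/J^2\cong\Q$, and $J^2/J^3$ is a quotient of $\Q\otimes\Q$. So $J/J^3$ is divisible. As $\langle1\rangle$ acts as the identity, every nonzero integer acts invertibly on $\mc H$. For the last assertion, put $x=[1]$. The element
$$\langle4\rangle-6\langle2\rangle+8\langle1\rangle=x^4-6x^2+8x-3=(x-1)^3(x+3)$$
lies in $J^3$ and acts as $\psi^2-6\psi+8$.
\end{proof}

Let $\Gamma$ be the ring obtained from $\Q[\psi]$ by inverting $\psi-2^a$ for all integers $a\geq3$, and put
$$L_\ell(\bW)=\Gamma\otimes_{\Z[\psi]}T_\ell(\Z[F_\bW]).$$
Localization is exact, so it commutes with homology and with all of the operations in \eqref{E: rec}. It annihilates $\Sym^a$ for $a\geq3$, where $\psi$ acts by $2^a$. By Corollary \ref{C: quadratic} it does not change $\mc H$.

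\subsection{The auxiliary labels}

\begin{lemma}\label{L: split}
Let $\bW$ be split of type $(i,j)$. If $j<0$, then $L_\beta(\bW)$ is acyclic. If $j\geq0$, it has no homology in degrees greater than $i+j$.
\end{lemma}
\begin{proof}
Write $G=F_\bW=G'\times G''$, where $G'$ and $G''$ are the presheaves of the pairs $(P[i],P[i])$ and $(P'[j],0)$. Put
$$R(G)=\begin{cases}\Q[G']\otimes\Q[G'']&\text{in Case I},\\ \Q[G']\otimes\wt\Q[G'']&\text{in Case II}.\end{cases}$$

\emph{Step 1.} The augmentation
$$\Tot_\sigma T_0\big(\Q[D(\sigma*-)]\big)\longrightarrow T_0(\Q[D])$$
is a quasi-isomorphism if $D=G'$ and $\sigma$ has label $\alpha$ or $\beta$. It is also one if $D=G$, $j\geq0$, and $\sigma$ has label $\beta$. Indeed, in these cases the complex $\wt W/E$ of Lemma \ref{L: link}, formed for the pair that defines $D$, lies in nonnegative degrees. It maps onto $W$ by evaluation on the empty face. In each degree the kernel is a sum of contractible simplicial vector spaces of the form $\sigma\mapsto C^k(\sigma)$. So $\Tot_\sigma\wt W/E\to W$ is a quasi-isomorphism. Hence the diagonal of the bisimplicial vector space $D(\sigma*\Delta^\bullet)$ maps to $D(\Delta^\bullet)$ by a weak equivalence, which gives the assertion.

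\emph{Step 2.} The inclusion $T_0(R(G))\to T_{\beta^-}(\Q[G])$ is a quasi-isomorphism. In Case I it is the identity. In Case II, $\Q[G]=\Q[G']\oplus R(G)$. Since $c_\alpha=1$, there is no truncation in \eqref{E: rec} for $\ell=\alpha$, so $T_\alpha(\Q[G'])$ is acyclic by Step 1. Since $p_\alpha=-1$, Lemma \ref{L: link} shows that $G''(\sigma*-)$ is contractible when $\sigma$ has label $\alpha$. So $T_0(R(G))\to T_\alpha(R(G))$ is a quasi-isomorphism, as required.

By Lemma \ref{L: link}, applied to $G'$ and $G''$ separately, Step 2 also holds for $G(\sigma*-)$ when $\sigma$ has label $\beta$. The inclusion is natural in $\sigma$.

\emph{Step 3.} From now on $\sigma$ has label $\beta$. By Step 2 and \eqref{E: rec},
$$T_\beta(\Q[G])\simeq\Cone\Big(\Tot_\sigma\tr_{\geq2}T_0\big(R(G)(\sigma*-)\big)\longrightarrow T_0(R(G))\Big).$$
If $j<0$, we are in Case II and $G''=0$, so $R(G)=0$ and this is acyclic. Suppose $j\geq0$. By Step 1, the map in the cone is a quasi-isomorphism when the truncation is omitted. So $T_\beta(\Q[G])$ is quasi-isomorphic to the total complex of the quotients of $T_0(R(G)(\sigma*-))$ by their subcomplexes $\tr_{\geq2}$.

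If $i\geq1$, Lemma \ref{L: link} shows that these quotients have homology
$$\Q[P'\otimes Z^j(\sigma)]\qquad\text{and}\qquad\Q[P'\otimes Z^j(\sigma)]\otimes P\otimes Z^{i-1}(\sigma)$$
in degrees $0$ and $1$, with $\wt\Q$ in place of $\Q$ in Case II. By the spectral sequence of the double complex, the homology of $T_\beta(\Q[G])$ has a $\psi$-invariant filtration whose associated graded is a subquotient of
$$H_*(K(P',j);\Q)\otimes\big(\Q\oplus P[i]\big).$$
For $j=0$ this lies in degrees $\leq i$. For $j\geq1$ the first factor is $\Sym(P'[j])$, and only the terms of polynomial degree at most two survive localization. They lie in degrees $0$, $j$, $2j$, $i$, and $i+j$, all of which are at most $i+j$. Finally, if $i=0$, then $j=0$. The quotients then have homology only in degree $0$, constant in $\sigma$, so the total complex has homology only in degree $0$.
\end{proof}

\begin{lemma}\label{L: initial}
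$\dim H_{2r+1}\big(T_\beta(\Q[F_0])\big)\leq\dim\Lambda^2U$.
\end{lemma}
\begin{proof}
Let $\sigma$ have label $\beta$, and put $G=F_0(\sigma*-)$. On simplices with only the label $0$, the homotopy groups of $G$ are
$$\pi_0=U\otimes Z^{r+1}(\sigma),\qquad\pi_1=U\otimes Z^{r-1}(\sigma),$$
by Lemma \ref{L: link}. So $H_k(T_0(\Q[G]))=\Q[\pi_0]\otimes\Lambda^k\pi_1$. In Case II, Step 2 above, applied to a split pair whose presheaf is equivalent to $G$, shows that the natural map from this group to $H_k(T_\alpha(\Q[G]))$ is onto, with kernel $[0]\otimes\Lambda^k\pi_1$.

Now $r$ is odd. As $\sigma$ varies, $\Q[\pi_0]$ therefore has homotopy $\Sym^aU$ in degree $a(r+1)$, and $\Lambda^k\pi_1$ has homotopy $\Lambda^kU$ in degree $k(r-1)$. By \eqref{E: rec}, the homology of $T_\beta/T_{\beta^-}$ for $\Q[F_0]$ is built from subquotients of the spaces
$$\Sym^aU\otimes\Lambda^kU\quad\text{in degree}\quad1+kr+a(r+1),\qquad k\geq2,$$
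where $a\geq0$ in Case I and $a\geq1$ in Case II. In degree $2r+1$ this leaves at most $\Lambda^2U$ in Case I, and nothing in Case II.

It remains to consider $T_{\beta^-}(\Q[F_0])$. In Case I it has the homology of a point. In Case II, let $\sigma$ have label $\alpha$. Then the only homotopy group of $F_0(\sigma*\Delta^\bullet)$ is $\pi_0=U\otimes Z^r(\sigma)$. So \eqref{E: rec} gives
$$H_{2r+1}\big(T_\alpha(\Q[F_0])\big)=H_{2r}(K(U,r);\Q)=\Lambda^2U.$$
In both cases the bound follows.
\end{proof}

\subsection{The remaining labels}

\begin{proof}[Proof of Theorem \ref{T: bound}]
We show by induction on $\ell\geq\beta$ that $L_\beta(\bW)\to L_\ell(\bW)$ is a quasi-isomorphism whenever $\bW$ is split or equal to $\bW_0$. Let $\ell>\beta$, and let $\sigma$ have label $\ell$. By Lemmas \ref{L: homotopy} and \ref{L: link}, $F_\bW(\sigma*-)$ is homotopy equivalent to $F_{\bW_1}$, where $\bW_1$ is split of type $(i',j')$ and
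$$i'+j'\leq q_\ell+p_\ell=c_\ell-2.$$
The equivalence is linear, so it commutes with $\psi$. By induction $L_{\ell^-}(\bW_1)\simeq L_\beta(\bW_1)$, and by Lemma \ref{L: split} this has no homology in degrees $\geq c_\ell-1$. So the source of the map in \eqref{E: rec} becomes acyclic after localization. This completes the induction.

Taking $\ell$ to be the largest label and using Corollary \ref{C: quadratic}, we find that $\mc H\cong H_{2r+1}(L_\beta(\bW_0))$. This is a localization of the finite-dimensional space in Lemma \ref{L: initial}, and hence a quotient of it.
\end{proof}

\section{Realization of Lagrangians and of defects}\label{S: proofs}

For a linear map $\lambda\colon V\to U$, choose a symplectic basis $e_1,f_1,\ldots,e_g,f_g$ of $V$ and put
$$\theta(Z,\lambda)=\sum_i\lambda(e_i)\wedge\lambda(f_i)\in\Lambda^2U.$$
This does not depend on the basis. It is additive under disjoint union and changes sign with the orientation. It vanishes if $\ker\lambda$ contains a Lagrangian, as one sees by taking the $e_i$ in that Lagrangian. So Proposition \ref{P: glue} and Lemma \ref{L: lagr} give
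\begin{equation}\label{E: obstruction}
[Z,\lambda]=0\quad\Longrightarrow\quad\theta(Z,\lambda)=0.
\end{equation}
The dimension bound will force the converse.

\begin{proof}[Proof of Theorem \ref{T: real}]
Let $A\subset V$ be Lagrangian, and let $\lambda$ be the projection to $U=V/A$. Then $\theta(Z,\lambda)=0$.

Let $Z_0=S^{2n-2}\times S^{2n-2}\times\Sigma T^2$, where $\Sigma T^2$ is the suspension of the torus. Its singular strata have codimension three; give them the values $\bar p=0$ and $\bar q=1$. We have $I^{\bar p}H_1(\Sigma T^2)=\Q^2$ and $I^{\bar q}H_1(\Sigma T^2)=0$. So by the K\"unneth theorem, $Z_0$ has $g>0$. Let $u_1,u_2,\ldots$ be a basis of $U$. For each $a<b$ there is then a linear map $\lambda_{ab}\colon I^{\bar q/\bar p}H_{2n}(Z_0)\to U$ with $\theta(Z_0,\lambda_{ab})=u_a\wedge u_b$.

Apply Sections \ref{S: complex} and \ref{S: homology} with the labels determined by $Z$ and $Z_0$. By \eqref{E: obstruction}, applied to disjoint unions, there is no nontrivial integral relation among the classes $[Z_0,\lambda_{ab}]$. By Theorem \ref{T: bound} they form a basis of $\mc H$. So there are integers $m\neq0$ and $m_{ab}$ with
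$$m[Z,\lambda]=\sum_{a<b}m_{ab}[Z_0,\lambda_{ab}].$$
Applying \eqref{E: obstruction} again gives $\sum m_{ab}\,u_a\wedge u_b=m\,\theta(Z,\lambda)=0$. Thus every $m_{ab}$ is zero. Since $\mc H$ is torsion-free, $[Z,\lambda]=0$.

Proposition \ref{P: glue} now provides a filling $Y$ with $A(Y)\subset A$, which is classical if $Z$ is. Both subspaces are Lagrangian, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
Fix $Y_1$, and put $A=A(Y_1)$ and $k=g-\dim(A\cap B)$. By Proposition \ref{P: wall} and \eqref{E: rank}, every defect is represented by a form of rank at most $k$.

Conversely, write $A=(A\cap B)\oplus A_1$ and $B=(A\cap B)\oplus B_1$. The $k$-dimensional spaces $B_1$ and $A_1$ are dually paired by $\Phi$. Let $\varphi$ be any symmetric form on $B_1$, possibly degenerate, and define $s\colon B_1\to A_1$ by $\Phi(b,sb')=\varphi(b,b')$. The symmetry of $\varphi$ makes
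$$C=(A\cap B)\oplus\{b-sb:b\in B_1\}$$
a Lagrangian. By Theorem \ref{T: real}, $C=A(Y_2)$ for some filling $Y_2$ of $-Z$. Modulo $(A\cap B)\times(A\cap B)$, which lies in the radical, the domain of $\Psi$ consists of the pairs $(sb,b-sb)$. On these, $\Psi$ is $\Phi(b,sb')=\varphi(b,b')$. So $\dft(Y_1,Y_2)$ is the Witt class of $\varphi$.

This proves the statement for fixed $Y_1$. By Theorem \ref{T: real} we may also choose $Y_1$ with $A(Y_1)\cap B=0$, which gives the first statement. If $Z$ is classical, Theorem \ref{T: real} lets us take each filling that we have chosen to be classical.
\end{proof}

Corollary \ref{C: novikov} follows, because a form of rank one has nonzero signature.

\section{Examples}\label{S: examples}

\begin{example}(Isolated singularities).
Let $Z$ be the suspension of a closed oriented surface of genus $h$, with the middle perversities. Then $I^{\bar m}H_1(Z)=\Q^{2h}$ and $I^{\bar n}H_1(Z)=0$, so $g=2h$. Among classical $4$-pseudomanifolds cut along this one hypersurface, every defect from $-2h$ to $2h$ occurs, and no other does.
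\end{example}

\begin{example}(Cones).
Let $Y_1$ be the closed cone on $Z$. As observed in \cite[Section 6]{FH}, the cone on a $\bar q$-cycle of dimension $2n$ is $\bar q$-allowable. So $B\subset A(Y_1)$, and the two Lagrangians are equal. Corollary \ref{C: novikov} says that a filling is additive against every other filling precisely when it has the same Lagrangian as the cone.
\end{example}

\begin{example}(Codimension one strata).
Let $Z$ be a compact oriented $(4n-1)$-manifold whose manifold boundary $P$ is treated as a union of strata with $\bar p=-1$ and $\bar q=0$. This is the setting of Wall's theorem, and $V\cong H_{2n-1}(P)$ by \cite[Section 5]{FH}. Theorem \ref{T: main} shows that, when singular fillings are admitted, the defects are exactly the integers of absolute value at most $\frac12\dim H_{2n-1}(P)$.
\end{example}

\end{document}
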